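\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Multidimensional semi-gap solitons: absence of exact solutions and stability over exponentially long distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two- and three-dimensional (2D and 3D) light bullets are considered in the nonlinear Schr\"odinger equation with normal dispersion, defocusing cubic nonlinearity and a transverse lattice. Such pulses were previously known from simulations and variational estimates. We prove that, at any amplitude and lattice strength, there is no exponentially localized stationary solution, and no finite-energy one whose propagation constant lies in a gap of the lattice. In particular, isolated embedded solitons of these types are excluded. For deep lattices, we construct finite-energy quasi-solitons with an exponentially small residual, and prove a nonlinear stability estimate for them. Any perturbation of size $\delta$ in the energy space remains of that size, up to a phase and a temporal shift, over a distance proportional to $1/\delta$. The estimate holds down to exponentially small $\delta$, so the pulses survive over distances that are exponentially long in their duration. For the broadest pulses of the family, the distance is doubly exponential in the square root of the lattice strength.
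\end{abstract}

\maketitle

\section{Introduction}

A periodic modulation of the refractive index reverses the sign of diffraction near the upper edge of a Bloch band. A defocusing nonlinearity can then balance diffraction and normal group-velocity dispersion at the same time. Baizakov, Malomed and Salerno \cite{BMS} proposed this mechanism for 2D and 3D spatiotemporal pulses, which they named \textit{semi-gap solitons}. They found robust pulses by a variational approximation and by simulations of the nonlinear Schr\"odinger (NLS) equation. Similar 3D bullets and vortices were later computed for an atomic medium \cite{bullets}.

It was noted in Ref.~\cite{BMS} that the linear spectrum has no true gap, because high temporal frequencies resonate with higher Bloch bands. Two conclusions were drawn: exact solitons do not exist, and the pulses are nevertheless stable for practical purposes. Neither was proved, and neither follows from the spectrum alone.

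As concerns the first conclusion, radiation may cancel at special parameter values. This produces \textit{embedded solitons} \cite{YMK}, which also occur in 2D models with a quasi-1D lattice \cite{Yang}. Without the lattice, localized solutions of the present equation were excluded by Ghidaglia and Saut \cite{GS96} through integral identities, but a periodic potential adds a term of indefinite sign to those identities. The stationary equation is a semilinear wave equation, and such equations can have fully localized solutions when their coefficients depend on time \cite{Henninger}. For linear elliptic operators, Kuchment and Vainberg \cite{KV} excluded embedded eigenvalues by analytic continuation along the Fermi surface. Their theorem requires a perturbation that decays faster than exponentially, whereas the potential induced by a soliton may have an arbitrarily small decay rate.

As concerns the second conclusion, the Hamiltonian is unbounded in both directions at fixed norm, so the energy method \cite{Weinstein} is insufficient. One-band models of waveguide arrays support stable bullets \cite{Aceves}, but they omit the resonance in question. Error bounds for the one-band reduction, such as those of Ref.~\cite{PS}, cover distances comparable to the tunneling length. The difficulty of following radiating solitary waves beyond the range of envelope approximations is discussed by Wright \cite{Wright}, who solved a simplified model.

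In this paper both questions are treated for the full equation, in 2D and 3D. Theorem 1 excludes exact solitons with no smallness or genericity assumption. It uses the continuation idea of Ref.~\cite{KV}. The new ingredient is a frequency-dependent decay rate, which the cubic term improves step by step. Theorems 2 and 3 give quasi-solitons in deep lattices, and their stability over exponentially long distances. Here the energy method is combined with a spectral splitting at low frequencies and a smoothing estimate of Kato's type \cite{Kato} at high frequencies.

Section 2 introduces the 2D model and two properties of its linear part. Exact solitons are excluded in Section 3. Quasi-solitons are constructed in Section 4, and their perturbations are analyzed in Section 5. Section 6 extends the results to 3D, and Section 7 summarizes them and their limits.

\section{Formulation and spectral analysis of the two-dimensional model}

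The field $u(z,t,x)$ obeys the equation of Ref.~\cite{BMS},
\begin{equation}
iu_z-\tfrac12u_{tt}-\tfrac12hu-|u|^2u=0,\qquad h=-\partial_x^2-2\varepsilon\cos(2x).\label{nls}
\end{equation}
The Cauchy problem is locally well posed in $H^1$. The norm and Hamiltonian are conserved, and the solution continues as long as its $H^1$ norm is bounded (see Ref.~\cite{GS93}; the lattice term is a bounded perturbation in $H^1$). Stationary solutions $u=e^{ikz}U(t,x)$, with complex $U$, satisfy
\begin{equation}
LU\equiv(\partial_t^2+h-E_0)U=F,\qquad F=-2|U|^2U,\qquad E_0=-2k.\label{stat}
\end{equation}
The Fourier transform in $t$ gives $(h-E)\hat U=\hat F$, with $E=E_0+\omega^2$. Below, $\|\cdot\|$ denotes $L^2$ norms.

We recall some Floquet theory \cite{Eastham}. Let $e^{\pi\gamma(E)}$ be the spectral radius of the monodromy matrix of $h\psi=E\psi$. The function $\gamma\ge0$ is continuous and vanishes exactly on the spectrum of $h$, which contains no eigenvalues. Solutions with fixed data at $x=0$ are entire in $E$. They are $O(e^{q|x|})$, uniformly on compact sets of $E$ where $\gamma<q$. The lengths of the finite gaps are bounded by a number $\ell$, and the maximum $\gamma_j$ of $\gamma$ in the $j$-th gap tends to zero as $j\to\infty$. In a gap there are real solutions $\psi_\pm$, equal to $e^{\mp\gamma x}$ times $2\pi$-periodic functions. With the normalization $\psi_+\psi_-'-\psi_+'\psi_-=1$, the Green function is $G(x,x')=\psi_+(x)\psi_-(x')$ for $x\ge x'$.

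\medskip\noindent\textbf{Lemma 1.} \textit{The function $\gamma^2$ is concave in every gap. Below the spectrum, $\gamma$ is strictly decreasing.}

\smallskip\noindent\textit{Proof.} Let a dot denote $\partial_E$, and a bar the average over a period. The function $\dot\psi_+\psi_-'-\dot\psi_+'\psi_-$ has $x$-derivative $\psi_+\psi_-$, and it equals $-\dot\gamma x$ plus a periodic function. This gives the Johnson--Moser formula \cite{JM}, $\dot\gamma=-\overline{\psi_+\psi_-}$. Below the spectrum $G(x,x)>0$, so $\dot\gamma<0$ there.

Put $I_+=\int_x^\infty\psi_+^2$ and $I_-=\int_{-\infty}^x\psi_-^2$. The resolvent identity gives $\dot G(x,x)=\int G(x,x')^2dx'$, and $\psi_\pm^2/I_\pm=\mp(\ln I_\pm)'$. Hence
\[
-\ddot\gamma=\overline{\psi_-^2I_++\psi_+^2I_-},\qquad
4\gamma=\overline{\psi_+^2/I_++\psi_-^2/I_-}.
\]
By the Cauchy--Schwarz inequality, the product of these averages is at least $(2\overline{\psi_+\psi_-})^2=4\dot\gamma^2$. Thus $\gamma\ddot\gamma+\dot\gamma^2\le0$. $\square$

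\medskip
This use of the Cauchy--Schwarz inequality is in the spirit of Kotani theory, cf.\ Ref.~\cite{DS}. We say that $f(x)$ has \textit{vanishing moments} at $E$ if $\int\psi f\,dx=0$ for all solutions of $h\psi=E\psi$.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $q\ge p>0$, let $E$ be real, and let $(h-E)\varphi=f$, with $\varphi,f\in L^2$ and $e^{q|x|}f\in L^1$. If $\gamma(E)<q$, assume that $f$ has vanishing moments. Then}
\begin{equation}
\sup_xe^{q|x|}|\varphi(x)|\le C_p\int e^{q|x|}|f(x)|\,dx,\label{ode}
\end{equation}
\textit{where $C_p$ is independent of $E$ and $q$.}

\smallskip\noindent\textit{Proof.} The set $\{\gamma\ge p/2\}$ is closed and bounded above. On it,
\begin{equation}
|\psi_+(x)\psi_-(x')|\le Ce^{-\gamma(x-x')}\quad\text{for all }x,x'.\label{floq}
\end{equation}
On compact subsets this follows from continuity. For $E\to-\infty$, the Riccati equation, evaluated at the extrema of the periodic functions $\psi_\pm'/\psi_\pm$, gives $\psi_\pm'/\psi_\pm=\mp|E|^{1/2}+O(|E|^{-1/2})$. This again implies (\ref{floq}).

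If $\gamma\ge q$, then $|G|\le Ce^{-q|x-x'|}$, and (\ref{ode}) follows. If $\gamma<q$, let $\mathcal K(x,x')$ be the kernel of variation of constants. It obeys $|\mathcal K|\le Ce^{q|x-x'|}$. This follows from (\ref{floq}) when $\gamma\ge p/2$, from the Floquet bound on bounded parts of $\{\gamma\le p/2\}$, and from Gronwall's inequality for large positive $E$. Since the moments vanish,
\[
\int_{-\infty}^x\mathcal K(x,x')f(x')\,dx'=-\int_x^\infty\mathcal K(x,x')f(x')\,dx'.
\]
This particular solution satisfies (\ref{ode}), as seen from the left side for $x<0$ and from the right side for $x>0$. It equals $\varphi$ because $h$ has no eigenvalues. $\square$

\section{Absence of exact two-dimensional solitons}

\noindent\textbf{Theorem 1.} \textit{Let $\varepsilon$ and $k$ be real, and let $U\in H^1$ solve Eq.~(\ref{stat}). Suppose that either}

(a) \textit{$E_0$ is outside the spectrum of $h$, or}

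(b) \textit{$e^{\kappa(|t|+|x|)}U\in H^1$ for some $\kappa>0$.}

\noindent\textit{Then $U=0$.}

\medskip
By Galilean invariance, the theorem also covers pulses moving in $t$. We first obtain some exponential decay. Then we show that the equation improves the decay in $x$ without limit.

\medskip\noindent\textbf{Lemma 3.} \textit{Under either hypothesis, there is $\kappa>0$ such that $U$ and its derivatives up to third order, multiplied by $e^{\kappa(|t|+|x|)}$, belong to $L^2$.}

\smallskip\noindent\textit{Proof.} In case (a), $|h-E_0|\ge\nu^2$ for some $\nu>0$. In transverse norms, the Gagliardo--Nirenberg inequality gives $\|F(t)\|\le n(t)\|U(t)\|$, where $n(t)=C\|U(t)\|_{H^1}^2$ is integrable. Also, $\|U(t)\|\to0$ as $|t|\to\infty$, which rules out any contribution from the homogeneous equation. In the spectral representation $h-E_0=\lambda$, we therefore have
\[
U(t)=\int_t^\infty\frac{\sin[\sqrt\lambda(s-t)]}{\sqrt\lambda}F(s)\,ds\quad(\lambda>0),\qquad
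U(t)=-\int\frac{e^{-\sqrt{-\lambda}|t-s|}}{2\sqrt{-\lambda}}F(s)\,ds\quad(\lambda<0).
\]
Consequently,
\[
\|U(t)\|_{H^1}+\|U_t(t)\|\le C\int e^{-\nu\max(t-s,0)}n(s)\|U(s)\|\,ds.
\]
Multiply by $e^{\nu\min(t,t_1)}$ and take the supremum over $t$. The part $s>s_0$ of the integral is absorbed by the left side once $C\int_{s_0}^\infty n\le1/2$. Letting $t_1\to\infty$, and repeating the argument for negative $t$, we get $e^{\pm\kappa t}U\in H^1$ for $0<\kappa<\nu$. In case (b) this is part of the hypothesis.

The symbol of $e^{\pm\kappa t}Le^{\mp\kappa t}$ has squared modulus $(\lambda-\omega^2+\kappa^2)^2+4\kappa^2\omega^2$. Hence, whenever the right side is finite,
\begin{equation}
\|e^{\pm\kappa t}V\|_{H^1}\le C\left(\|e^{\pm\kappa t}LV\|+\|e^{\pm\kappa t}V\|\right).\label{carl}
\end{equation}
In case (a) the symbol is bounded away from zero, and the last term may be dropped.

Apply (\ref{carl}) to difference quotients of $U$. The function $|U|^2$ is the sum of a bounded function and one that is small in $L^3$. The contribution of the latter is absorbed, because $H^1\subset L^6$. Thus $e^{\pm\kappa t}U\in H^2$. Since $H^j$ is an algebra for $j\ge2$, induction gives $e^{\pm\kappa t}U\in H^j$ for all $j$. In particular, $U\to0$ at infinity.

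In case (a), now take $V=e^{\sigma\rho(x)}U$, where $\rho$ is bounded, $0\le\rho\le\sqrt{1+x^2}$, and $|\rho'|,|\rho''|\le2$. For small $\sigma>0$ the commutator with $L$ is absorbed, which leaves $\|e^{\pm\kappa t}V\|_{H^1}\le C\||U|^2e^{\pm\kappa t}V\|$. The exterior of a large ball is absorbed as well, so the bound is independent of $\rho$. Let $\rho\uparrow\sqrt{1+x^2}$. In both cases, interpolation with the $H^j$ bounds gives the claim, with a smaller $\kappa$. $\square$

\medskip
Fix this $\kappa$. We introduce frequency-dependent decay rates and the corresponding norms,
\[
w_{p,\beta,R}(\omega)=\min\left\{R,\sqrt{p^2+\beta^2\omega^2}\right\},\qquad
[U]_w=\sup_x\left\|(1+|\omega|)e^{w(\omega)|x|}\hat U(\omega,x)\right\|_{L^2_\omega}.
\]
A pair $(\beta,R)$, with $\beta>0$ and $R\ge\kappa$, is called \textit{admissible} if no $\gamma_j^2$ lies in $[R^2,R^2+\beta^2\ell]$. The next statement is purely linear.

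\medskip\noindent\textbf{Lemma 4.} \textit{Let $LU=F$, where $U$ and $F$, multiplied by $e^{\kappa(|t|+|x|)}$, belong to $L^2$. Let $w=w_{\kappa,\beta,R}$ with $(\beta,R)$ admissible, and let $e^{(w-\sigma)|x|}\hat F\in L^2$ for every $\sigma>0$. Then $\hat F(\omega,\cdot)$ has vanishing moments at $E_0+\omega^2$ for almost every $\omega$ in}
\[
\Sigma=\{\omega\in\mathbb R:\ \gamma(E_0+\omega^2)<w(\omega)\}.
\]

\noindent\textit{Proof.} Let $\psi(x,E)$ be a solution with fixed data at $x=0$, and put
\[
\mu_n(\omega)=\int_{n\le|x|<n+1}\psi(x,E_0+\omega^2)\hat F(\omega,x)\,dx.
\]
We claim that $\mu=\sum_n\mu_n$ is real-analytic on $\Sigma$. In a small complex disc centered at a point of $\Sigma$, the function $\mu_n$ is holomorphic, thanks to the decay in $t$, and $|\mu_n|\le Ce^{Cn}$. On the real diameter its $L^2$ norm is at most $Ce^{-cn}$, since $\gamma<w$ there. The primitive of $\mu_n$ that vanishes at the center obeys both bounds pointwise. The two-constants theorem, applied in each half-disc, bounds this primitive by $Ce^{-cn/2}$ in a smaller disc independent of $n$. Cauchy's estimate then proves the claim.

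Where $\gamma(E_0+\omega^2)<\kappa$, integration by parts in $(h-E)\hat U=\hat F$ gives $\mu=0$. It remains to show that every connected component of $\Sigma$ contains such a point.

Suppose that $\gamma\ge\kappa$ throughout a component. It does not contain $\omega=0$, since $w(0)=\kappa$. In terms of $E$, it is a bounded interval $(E_1,E_2)$ whose closure lies in a gap. We have $\gamma<w$ inside the interval and $\gamma=w$ at both ends, where
\[
w^2=\min\{R^2,\kappa^2+\beta^2(E-E_0)\}.
\]
As $w$ is nondecreasing in $E$, Lemma 1 excludes the semi-infinite gap. If $w^2$ were affine on the interval, the concave function $\gamma^2-w^2$ would vanish at the ends and be negative inside, which is impossible. Hence $\gamma(E_1)<R=\gamma(E_2)$, and the derivative of $\gamma^2$ at $E_1$ is at most $\beta^2$. By concavity, the maximum $\gamma_j$ in this gap is attained to the right of $E_1$, and
\[
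R^2\le\gamma_j^2\le\gamma(E_1)^2+\beta^2\ell\le R^2+\beta^2\ell.
\]
This contradicts admissibility. $\square$

\medskip\noindent\textit{Proof of Theorem 1.} Set $p=\kappa/3$. Say that $(\beta,R)$ is \textit{attained} if $[U]_{w_{p,\beta,R}}<\infty$. This property is preserved when $\beta$ or $R$ decreases. By Lemma 3, $(1,\kappa)$ is attained.

The triangle inequality in the plane gives
\begin{equation}
\sum_{j=1}^3w_{p,\beta,R}(\omega_j)\ge w_{3p,\beta,R+2p}(\omega_1+\omega_2+\omega_3).\label{subadd}
\end{equation}
Suppose that $(\beta,R)$ is attained and $(\beta,R')$ is admissible, with $R+p<R'\le R+2p$. Put $w=w_{\kappa,\beta,R'}$. The weights are even and $\hat F$ is a triple convolution, so (\ref{subadd}) and Young's inequality give $[F]_w<\infty$. By Lemma 4, we may use (\ref{ode}) with $q=w(\omega)-\sigma$ for almost every $\omega$. Minkowski's inequality then gives $[U]_{w-\sigma}\le C\sigma^{-1}[F]_w$ for all small $\sigma>0$.

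Define $\beta'$ by
\begin{equation}
\beta'^2=\beta^2\left[1+p^2/(R+2p)^2\right].\label{gain}
\end{equation}
Where $w<R'$, we have $\beta|\omega|\le R+2p$, and hence $p^2+\beta'^2\omega^2\le w^2-7p^2$. Elsewhere $w=R'>R+p$. Therefore $w-\sigma\ge w_{p,\beta',R+p}$ for small $\sigma$, and $(\beta',R+p)$ is attained.

This step is used in two stages. First, one can always choose $R'$ different from all $\gamma_j$, and then decrease $\beta$ until $(\beta,R')$ is admissible. Thus every $R$ is attained with some $\beta>0$. Second, if $R$ exceeds all $\gamma_j$, every $\beta$ is admissible. Repeating (\ref{gain}) at fixed $R$ then makes $\beta$ arbitrarily large. Hence all pairs are attained.

It follows that, for almost every $\omega$, both $\hat U$ and $\hat F$ belong to $L^2_x$ with any exponential weight. All moments therefore vanish, and (\ref{ode}) holds for every constant $q\ge p$. Put $n_1(x)=2C_p\sup_t|U|^2$, which is $O(e^{-2\kappa|x|})$. By the Plancherel theorem and Minkowski's inequality,
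\begin{equation}
J_q\equiv\sup_xe^{q|x|}\|U(\cdot,x)\|\le\int n_1(x)e^{q|x|}\|U(\cdot,x)\|\,dx.\label{uc}
\end{equation}
Since $J_\kappa<\infty$ and $J_{q+\kappa}\le CJ_q$, every $J_q$ is finite.

Let $\mathcal N(x_0)=\int_{|x|>x_0}n_1$ for $x_0\ge0$. If $\mathcal N(x_0)\le1/2$, then (\ref{uc}) gives $J_q\le Ce^{qx_0}$, with $C$ independent of $q$. Letting $q\to\infty$, we get $U=0$ for $|x|>x_0$, that is, $\mathcal N(x_0)=0$. Thus the continuous function $\mathcal N$ takes no value in $(0,1/2]$. As it tends to zero at infinity, it vanishes identically, and $U=0$. $\square$

\medskip
The proof applies without change to any smooth real periodic potential, and to either sign of the cubic term.

\section{Two-dimensional quasi-solitons}

We turn to approximate solutions with inverse duration $\alpha$, in the parameter region
\begin{equation}
\varepsilon\ge K,\qquad K\varepsilon^{3/8}e^{-2\sqrt\varepsilon}\le\alpha\le\varepsilon^{1/4}/K,\label{window}
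\end{equation}
where $K$ is a large constant. In this region the nonlinear frequency shift $\alpha^2/2$ is large compared with the width of the first band, and small compared with the first gap. From now on, the positive constants $c,C$ are independent of $\varepsilon$, $\alpha$ and $K$, and $o(1)$ tends to zero uniformly as $K\to\infty$.

Put $\omega_0=2\sqrt\varepsilon$, $Z=\alpha^2z$, $T=\alpha t$, $X=\sqrt{\omega_0}\,x$, and
\[
\Omega=\frac{\sqrt{\omega_0}}{\alpha},\qquad
A=\frac{h+2\varepsilon}{2\omega_0}=-\tfrac12\partial_X^2+\tfrac12Y^2,\qquad
Y=\sqrt{\omega_0}\sin\frac{X}{\sqrt{\omega_0}}.
\]
The large parameter $\Omega\ge K$ measures the ratio of the resonant frequency to the spectral width of the pulse. Let $P$ be the projector on the first band of $A$, let $a$ be the upper edge of that band, and set $Q=1-P$ and $\Lambda=\Omega^2(A-a)$.

According to the asymptotics of the Mathieu equation \cite{DLMF}, the first two bands of $A$ tend to the points $1/2$ and $3/2$. The first band of $h$ has width $O(\varepsilon^{3/4}e^{-4\sqrt\varepsilon})$. Hence
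\begin{equation}
-o(1)\le\Lambda\le0\ \text{ on Ran}\,P,\qquad \Lambda\ge0.9\,\Omega^2\ \text{ on Ran}\,Q.\label{bands}
\end{equation}
Let $\phi_0=\pi^{-1/4}e^{-X^2/2}$ and $g=\int\phi_0^4\,dX$. The substitution $u=\alpha g^{-1/2}e^{ikz}v^*$, with $k=\varepsilon-\omega_0a-\alpha^2/2$, transforms Eq.~(\ref{nls}) exactly into
\begin{equation}
iv_Z=Mv-g^{-1}|v|^2v,\qquad M=\tfrac12(1-\partial_T^2)-\Lambda.\label{scaled}
\end{equation}

For functions of $X$, or of $(T,X)$, write $\|f\|_{(s)}=\|(1+A)^{s/2}f\|$. Let $\mathcal H^s$ be the corresponding space of functions of $X$. Since $(Y^2)''$ is uniformly bounded, integration by parts gives the uniform equivalences
\[
\|f\|_{(1)}\asymp\|f\|+\|f_X\|+\|Yf\|,\qquad
\|f\|_{(2)}\asymp\|f\|+\|f_{XX}\|+\|Y^2f\|.
\]
Thus $\mathcal H^2$ is an algebra, and its elements are bounded multipliers in $\mathcal H^{\pm1}$. From here on, $\omega$ is the symbol of $-i\partial_T$. Let $\mathcal Y$ be the Banach algebra of real functions, even in $T$, with the norm
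\[
\|f\|_{\mathcal Y}=\sum_{j=0}^4\int e^{3|\omega|/2}\|\partial_\omega^j\hat f(\omega)\|_{(2)}\,d\omega.
\]
We abbreviate $S=\sech T$. The function $S\phi_0$ lies in $\mathcal Y$ because $3/2<\pi/2$.

\medskip\noindent\textbf{Theorem 2.} \textit{For sufficiently large $K$, and all parameters in the region (\ref{window}), there is a function $\Phi$ with $\|\Phi-S\phi_0\|_{\mathcal Y}=o(1)$ whose residual $r=M\Phi-g^{-1}\Phi^3$ satisfies}
\begin{equation}
\|r\|_{(2)}+\|r_T\|_{(2)}\le Ce^{-\Omega}.\label{res}
\end{equation}

\noindent\textit{Proof.} Since $\|(A-1/2)\phi_0\|=o(1)$, the function $\phi=P\phi_0/\|P\phi_0\|$ differs from $\phi_0$ by $o(1)$ in $\mathcal H^2$. If $P_\phi$ is the projector on $\phi$, then, in the operator norm,
\begin{equation}
P\phi^2P=gP_\phi+o(1).\label{onesite}
\end{equation}
Indeed, take a sequence of parameters with $K\to\infty$, and unit vectors $\psi\in\text{Ran}\,P$ orthogonal to $\phi$. These vectors are bounded in $H^2$, and $(A-1/2)\psi\to0$. Any weak limit is a ground state of the harmonic oscillator orthogonal to $\phi_0$, so it is zero. Thus $\psi\to0$ locally in $L^2$, and $\|\phi\psi\|\to0$. This proves (\ref{onesite}).

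Let $\chi$ be a fixed smooth even function of $\omega/\Omega$, with values in $[0,1]$, equal to $1$ for $|\omega|\le0.7\Omega$ and to $0$ for $|\omega|\ge0.8\Omega$. For $|\omega|\le0.8\Omega$, Eq.~(\ref{bands}) gives
\begin{equation}
\tfrac12\le M\le0.35\,\Omega^2\ \text{ on Ran}\,P,\qquad M\le-0.55\,\Omega^2\ \text{ on Ran}\,Q.\label{sep}
\end{equation}
Put $\mathcal R=2(1-\partial_T^2)^{-1}$. The symbols of $\chi M^{-1}$ and $\chi^2M^{-1}$ differ from that of $\mathcal RP$ by $o(1)$, uniformly in $\omega$, together with four derivatives. Both operators therefore equal $\mathcal RP+o(1)$ in $\mathcal Y$.

We solve the equation
\[
\Psi=g^{-1}\chi^2M^{-1}\Psi^3
\]
near $S\phi$. By $\mathcal RS^3=S$ and (\ref{onesite}), the function $S\phi$ solves it up to $o(1)$. Decompose the transverse space by means of $P_\phi$, $P-P_\phi$ and $Q$. Up to $o(1)$, the linearization at $S\phi$ is a bounded triangular matrix with diagonal entries $1-3\mathcal RS^2$, $1$, $1$.

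The operator $\mathcal RS^2$ is compact in the scalar version of $\mathcal Y$, since convolution with $\widehat{S^2}$ gains derivatives in $\omega$, and $\mathcal R$ gains decay. The only decaying solutions of $f''-f+6S^2f=0$ are multiples of $S'$, which is odd. Hence the linearization has a uniformly bounded inverse, and the contraction principle gives $\Psi=S\phi+o(1)$.

Define $\Phi=g^{-1}\chi M^{-1}\Psi^3$. Then $\Phi=S\phi+o(1)$ in $\mathcal Y$, and
\begin{equation}
M\Phi=g^{-1}\chi\Psi^3,\qquad\Psi=\chi\Phi.\label{trunc}
\end{equation}
The norm of $\mathcal Y$ controls $\sup_\omega e^{3|\omega|/2}\|\hat f\|_{(2)}$, and $(3/2)(0.7)>1$. Thus $\Phi-\Psi=(1-\chi)\Phi$ and $(1-\chi)\Psi^3$ are $O(e^{-\Omega})$ in the norm used in (\ref{res}). The same follows for $gr=(\chi-1)\Psi^3+\Psi^3-\Phi^3$. $\square$

\medskip
In the original variables, the leading-order profile and norm are
\[
|u|\approx2^{1/4}\alpha\sech(\alpha t)\,e^{-\sqrt\varepsilon x^2},\qquad
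N=\iint|u|^2dx\,dt\approx2\sqrt\pi\,\alpha\,\varepsilon^{-1/4}.
\]

\section{Effects of perturbations}

The energy norm associated with Eq.~(\ref{scaled}) is
\[
\|v\|_{\mathcal E}=\|v\|+\|v_T\|+\Omega\|Qv\|_{(1)}.
\]
It controls $\|v\|_{H^1}$, $\|v\|_{(1)}$ and the quadratic form of $M$ uniformly. At fixed parameters it is equivalent to the $H^1$ norm. By (\ref{sep}) and (\ref{trunc}), the functions $\Phi$ and $\Phi_T$ are uniformly bounded in this norm, and $M\Phi$ and $M\Phi_T$ are uniformly bounded in $L^2$.

\medskip\noindent\textbf{Theorem 3.} \textit{There are constants $K,C_0,c_0>0$ with the following property. Let (\ref{window}) hold, and let}
\[
\|v(0)-\Phi\|_{\mathcal E}\le\delta,\qquad e^{-\Omega/2}\le\delta\le c_0\Omega^{-2}.
\]
\textit{Then the solution of Eq.~(\ref{scaled}) exists for $|Z|\le c_0/(\Omega^2\delta)$, and on that interval}
\begin{equation}
\inf_{\theta,\tau}\|v(Z)-e^{i\theta}\Phi(\cdot-\tau,\cdot)\|_{\mathcal E}\le C_0\delta.\label{stab}
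\end{equation}

No symmetry, weighted decay or analyticity of the perturbation is assumed. In the original variables, the interval is $|z|\le c_0/(2\sqrt\varepsilon\,\delta)$. For $\delta=e^{-\Omega/2}$ it becomes
\begin{equation}
|z|\le\frac{c_0}{2\sqrt\varepsilon}\exp\left(\frac{\varepsilon^{1/4}}{\sqrt2\,\alpha}\right).\label{life}
\end{equation}
For comparison, a linear pulse of the same duration spreads over $z\sim\alpha^{-2}$. At the lower end of (\ref{window}), the exponent in (\ref{life}) is itself of order $\varepsilon^{-1/8}e^{2\sqrt\varepsilon}$.

The rest of this section proves Theorem 3. The conservation laws reduce the problem to a bound on the higher-band part of the perturbation. That part is then estimated separately at high and low frequencies. We write $\langle f_1,f_2\rangle=\mathrm{Re}\int f_1f_2^*$. Since $\Phi$ is real, it suffices to consider $Z\ge0$.

\medskip\noindent\textit{Modulation.} Near the orbit of $\Phi$, the implicit function theorem gives
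\[
v(Z,T,X)=e^{i\theta(Z)}(\Phi+\eta)(Z,T-\tau(Z),X),\qquad
\langle\eta,i\Phi\rangle=\langle\eta,\Phi_T\rangle=0,
\]
with $\|\eta(0)\|_{\mathcal E}\le C\delta$. With the dot now denoting $d/dZ$, the equation for $\eta$ is
\begin{equation}
i\eta_Z=(M-W)\eta+(\dot\theta+i\dot\tau\partial_T)(\Phi+\eta)+f,\label{eta}
\end{equation}
where
\[
W\eta=g^{-1}\Psi^2(2\eta+\eta^*),\qquad
f=r-g^{-1}\left[(\Phi^2-\Psi^2)(2\eta+\eta^*)+\Phi(2|\eta|^2+\eta^2)+|\eta|^2\eta\right].
\]
Assume that $\|\eta\|_{\mathcal E}\le D$ on $[0,Z_1]$, where $Z_1\le e^{\Omega/2}$ and $D\ge\delta$ is small. Note that $e^{-\Omega}\le D^2$. The embedding $H^1\subset L^6$ gives $\|f\|\le CD^2$. Pairing (\ref{eta}) with $\Phi$ and $i\Phi_T$, we obtain
\begin{equation}
|\dot\theta|+|\dot\tau|\le CD.\label{mod}
\end{equation}

\medskip\noindent\textit{Conservation laws.} The functional $\mathcal I(v)=\frac12\langle Mv,v\rangle-\frac1{4g}\int|v|^4$ is conserved, and
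\[
\mathcal I(\Phi+\eta)-\mathcal I(\Phi)=\tfrac12\langle(M-W)\eta,\eta\rangle+O\left(e^{-\Omega}\|\eta\|+\|\eta\|_{\mathcal E}^3\right).
\]
At $Z=0$ this difference is $O(\delta^2)$. Conservation of the norm gives $\langle\eta,\Phi\rangle=O(\delta+\|\eta\|^2)$.

Put $\xi(T)=\int\eta\phi\,dX$. By (\ref{bands}) and (\ref{onesite}),
\begin{align*}
\langle(M-W)\eta,\eta\rangle\ge{}&\tfrac12\left(\|\eta\|^2+\|\eta_T\|^2\right)-\int S^2\left[3(\mathrm{Re}\,\xi)^2+(\mathrm{Im}\,\xi)^2\right]dT\\
&-o(1)\|\eta\|^2-C\Omega^2\|Q\eta\|_{(1)}^2.
\end{align*}
Weinstein's inequality for the 1D cubic soliton \cite{Weinstein} states that
\[
\tfrac12\|\xi\|_{H^1}^2-\int S^2\left[3(\mathrm{Re}\,\xi)^2+(\mathrm{Im}\,\xi)^2\right]dT
\ge c\|\xi\|_{H^1}^2-C\left(\langle\xi,S\rangle^2+\langle\xi,iS\rangle^2+\langle\xi,S'\rangle^2\right).
\]
Each of the last three products is $O(\delta+\|\eta\|^2)+o(1)\|\eta\|$. Absorbing the small terms, we find
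\begin{equation}
\|\eta\|_{\mathcal E}\le C\left(\delta+\Omega\|Q\eta\|_{(1)}\right).\label{energy}
\end{equation}

\medskip\noindent\textit{Nonlinear terms.} We next show that
\begin{equation}
\int_0^{Z_1}\|f\|_{(1)}\,dZ\le C(1+Z_1)\Omega D^2.\label{nonlin}
\end{equation}
In the variables $Z'=\Omega^2Z$ and $T'=\Omega T$, the linear propagator is $\exp[iZ'(\frac12\partial_{T'}^2+A)]$, up to a phase. It preserves the energy norm in these variables, which is equivalent to $\Omega^{1/2}\|\cdot\|_*$, where $\|\eta\|_*=\|\eta\|_{(1)}+\Omega^{-1}\|\eta_T\|$.

All derivatives of $Y^2$ of order two and higher are uniformly bounded. For such potentials, Fujiwara's theorem \cite{Fujiwara} bounds the kernel of $e^{iZ'A}$ by $C|Z'|^{-1/2}$ for $0<|Z'|\le c$. The local Strichartz estimates \cite{KT} therefore hold with uniform constants. They apply to first derivatives as well, since $[A,\partial_X]=-YY'$ is controlled by the energy norm. As $W^{1,4}\subset L^\infty$, the propagator maps the energy space into $L^2_{Z'}L^\infty$ on intervals of length $c$.

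Undo the phase rotation and translation in (\ref{eta}). The source is then $-W\eta+(\dot\theta+i\dot\tau\partial_T)\Phi+f$, rotated and translated. Its $*$-norm is at most $CD(1+\|\eta\|_{L^\infty}^2)$. On any $Z$-interval of length at most $c\Omega^{-2}$, Duhamel's formula shows that $\mathcal J=\int\|\eta\|_{L^\infty}^2dZ$ obeys
\[
\mathcal J^{1/2}\le C\Omega^{-1/2}D(1+\mathcal J).
\]
By continuity in the length of the interval, $\mathcal J\le CD^2/\Omega$. Summation over intervals gives $\int_0^{Z_1}\|\eta\|_{L^\infty}^2dZ\le C(1+Z_1)\Omega D^2$. Now (\ref{nonlin}) follows from
\[
\|f\|_{(1)}\le Ce^{-\Omega}+CD\left(\|\eta\|_{L^\infty}+\|\eta\|_{L^\infty}^2\right).
\]

\medskip\noindent\textit{High frequencies.} Waves with $|\omega|\gtrsim\Omega$ can be resonantly amplified, but they cross the pulse quickly. Two weights are used to express this.

The first is $b(T)=(T-\sin T)/T^3$. It is comparable to $(1+T^2)^{-1}$, and its Fourier transform is supported in $[-1,1]$. The second is a smooth even Fourier multiplier $m(\omega)\in(0,1]$, chosen so that
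\[
m=e^{-\Omega/2}\ \text{ for }|\omega|\le0.1\Omega,\qquad m=1\ \text{ for }|\omega|\ge0.7\Omega,\qquad|(\ln m)'|,\ |(\ln m)''|\le1.
\]
Let $\Pi_\pm$ be smooth cutoffs in $\omega/\Omega$, equal to $0$ for $\pm\omega\le0.05\Omega$ and to $1$ for $\pm\omega\ge0.1\Omega$. The symbols $\chi$ and $\Pi_\pm$ have two bounded derivatives, so these operators are bounded in the spaces with weights $b^{\pm1}$.

For $s=\pm1$, and for $\widetilde W$ equal to $W$ or $\chi W\chi$, we have
\begin{equation}
\|b^{-1}m\widetilde W\psi\|_{(s)}\le C\|bm\psi\|_{(s)}.\label{key}
\end{equation}
Indeed, up to a constant, the Fourier kernel of $(1+T^2)m\Psi^2m^{-1}(1+T^2)$ is
\[
(1-\partial_\omega^2)(1-\partial_{\omega'}^2)\left[m(\omega)\widehat{\Psi^2}(\omega-\omega')/m(\omega')\right].
\]
Its operator norm in $\mathcal H^s$ is at most $Ce^{|\omega-\omega'|}\sum_{j\le4}\|\partial^j\widehat{\Psi^2}(\omega-\omega')\|_{(2)}$. This is integrable because $\Psi^2\in\mathcal Y$, and Young's inequality gives (\ref{key}).

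\medskip\noindent\textbf{Lemma 5.} \textit{Let $s=\pm1$ and $Z_1\le e^{\Omega/2}$. Let $\psi$ solve}
\[
i\psi_Z=(M-\widetilde W+\dot\theta+i\dot\tau\partial_T)\psi+\mathcal F
\]
\textit{on $[0,Z_1]$, with real $\dot\theta,\dot\tau$ and $|\dot\tau|\le1$. Put $\psi^\pm=\Pi_\pm m\psi$. Then, with all spatial norms equal to $\|\cdot\|_{(s)}$,}
\[
\sum_\pm\sup_Z\|\psi^\pm\|+\Omega^{1/2}\|bm\psi\|_{L^2_Z}
\le C\Big(\sum_\pm\|\psi^\pm(0)\|+\|m\mathcal F\|_{L^1_Z}+\Omega^{-2}\sup_Z\|\psi\|\Big).
\]

\noindent\textit{Proof.} Choose bounded functions $\rho_\pm(T)\ge1$ with $\rho_\pm'=\mp b^2$. The operator $\Lambda$ is self-adjoint in $\mathcal H^s$ and commutes with $\rho_\pm$. In the scalar product of index $s$, it follows that
\[
\frac d{dZ}\langle\rho_\pm\psi^\pm,\psi^\pm\rangle
=\mp\langle(-i\partial_T-\dot\tau)b\psi^\pm,b\psi^\pm\rangle
-2\langle\rho_\pm\psi^\pm,i\Pi_\pm m(\mathcal F-\widetilde W\psi)\rangle.
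\]
The function $b\psi^\pm$ has frequencies $\pm\omega\ge0.05\Omega-1$, so the first term is at most $-c\Omega\|b\psi^\pm\|^2$. The resulting inequality extends from smooth data and sources to general ones by approximation. By (\ref{key}), the term with $\widetilde W$ is at most $C\|b\psi^\pm\|\,\|bm\psi\|$. Moreover,
\[
\|bm\psi\|\le\|b\psi^+\|+\|b\psi^-\|+Ce^{-\Omega/2}\|\psi\|.
\]
For large $\Omega$, these bounds give
\[
\frac d{dZ}\sum_\pm\langle\rho_\pm\psi^\pm,\psi^\pm\rangle+c\Omega\|bm\psi\|^2
\le C\|m\mathcal F\|\sum_\pm\|\psi^\pm\|+C\Omega e^{-\Omega}\|\psi\|^2.
\]
Integrate, and use $\Omega e^{-\Omega}Z_1\le\Omega^{-4}$. $\square$

\medskip
We apply the lemma to $\eta$, with $s=1$ and $\mathcal F=f+(\dot\theta+i\dot\tau\partial_T)\Phi$. Since $m\le e^{|\omega|-\Omega/2}$, the functions $m\Phi$ and $m\Phi_T$ are $O(e^{-\Omega/2})$, and hence $O(D)$, in the norm $\|\cdot\|_{(1)}$. Also,
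\[
\|\eta^\pm(0)\|_{(1)}\le C\Omega^{-1}\|\eta_T(0)\|+\|Q\eta(0)\|_{(1)}\le C\delta/\Omega.
\]
Together with (\ref{mod}) and (\ref{nonlin}), this yields
\begin{equation}
\sum_\pm\sup_Z\|\eta^\pm\|_{(1)}+\Big(\Omega\int_0^{Z_1}\|bm\eta\|_{(1)}^2dZ\Big)^{1/2}\le CB,\qquad
B\equiv\frac\delta\Omega+\frac D{\Omega^2}+(1+Z_1)\Omega D^2.\label{high}
\end{equation}

\medskip\noindent\textit{Low frequencies.} Let $\Pi$ be the sharp projector on $|\omega|\le0.8\Omega$, and let $\mathcal X_s=\Pi L^2_T\mathcal H^s$. In these spaces, consider the auxiliary equation
\begin{equation}
i\zeta_Z=\mathcal L\zeta,\qquad\mathcal L=M-\chi W\chi.\label{aux}
\end{equation}
By (\ref{trunc}), $\mathcal L(i\Phi)=\mathcal L\Phi_T=0$ exactly.

Written for the pair $(\zeta,\zeta^*)$, Eq.~(\ref{aux}) has the matrix $\mathrm{diag}(M,-M)$, plus an operator of norm $O(1)$ in $\mathcal X_{\pm1}$. By (\ref{sep}), the circle of radius $0.45\Omega^2$ about the origin is at distance at least $0.1\Omega^2$ from the unperturbed spectrum. Let $\widetilde Q$ be the complement of the Riesz projector for this circle. The resolvent expansion gives
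\begin{equation}
\widetilde Q=Q+O(\Omega^{-2})\quad\text{in }\mathcal X_{\pm1}.\label{riesz}
\end{equation}
The projector $\widetilde Q$ commutes with the flow (\ref{aux}) and annihilates $i\Phi$ and $\Phi_T$. It is symmetric with respect to the conserved symplectic form $\langle i\zeta_1,\zeta_2\rangle$, because the generator is skew for this form and the circle is invariant under a change of sign.

For $\zeta\in\widetilde Q\mathcal X_1$, Eq.~(\ref{riesz}) gives $\|P\zeta\|_{(1)}\le C\Omega^{-2}\|\zeta\|_{(1)}$. The conserved quantity $-\langle\mathcal L\zeta,\zeta\rangle$ is therefore comparable to $\Omega^2\|\zeta\|_{(1)}^2$. Hence the flow is uniformly bounded in $\widetilde Q\mathcal X_1$ for all $Z$. By symplectic duality, it is also uniformly bounded in $\widetilde Q\mathcal X_{-1}$.

Take $\zeta_1\in\mathcal X_1$ with $\|\zeta_1\|_{(-1)}=1$, and solve (\ref{aux}) with $\zeta(Z_1)=\widetilde Q\zeta_1$. Then $\|\zeta(Z)\|_{(-1)}\le C$, and Lemma 5 gives
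\begin{equation}
\int_0^{Z_1}\|bm\zeta\|_{(-1)}^2\,dZ\le C/\Omega.\label{dual}
\end{equation}
The properties of $\widetilde Q$ imply $\langle\Phi,\zeta\rangle=\langle i\Phi_T,\zeta\rangle=0$. Hence (\ref{eta}) and (\ref{aux}) lead to
\begin{equation}
\frac d{dZ}\langle i\eta,\zeta\rangle=-\langle(W-\chi W\chi)\eta,\zeta\rangle+\langle(\dot\theta+i\dot\tau\partial_T)\Pi\eta,\zeta\rangle+\langle f,\zeta\rangle.\label{pair}
\end{equation}
Since $m=1$ on the support of $1-\chi$,
\[
\langle(W-\chi W\chi)\eta,\zeta\rangle=\langle mW\eta,(1-\chi)m\zeta\rangle+\langle(1-\chi)m\eta,mW\chi\zeta\rangle.
\]
By (\ref{key}), this is at most $C\|bm\eta\|_{(1)}\|bm\zeta\|_{(-1)}$ in modulus. By (\ref{high}) and (\ref{dual}), its integral over $[0,Z_1]$ is $O(B/\Omega)$. The second term in (\ref{pair}) is $O(\Omega D^2)$ by (\ref{mod}), and the third is covered by (\ref{nonlin}). At $Z=0$, the pairing is at most $C\|\widetilde Q\Pi\eta(0)\|_{(1)}\le C\delta/\Omega$. Integrating (\ref{pair}) and taking the supremum over $\zeta_1$, we arrive at
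\begin{equation}
\|\widetilde Q\Pi\eta(Z_1)\|_{(1)}\le CB.\label{low}
\end{equation}

\medskip\noindent\textit{Completion of the proof.} We have $(1-\Pi)\eta=(1-\Pi)(\eta^++\eta^-)$. Thus (\ref{high}), (\ref{riesz}) and (\ref{low}) give $\|Q\eta(Z_1)\|_{(1)}\le CB$. Substitution in (\ref{energy}) yields
\[
\|\eta(Z_1)\|_{\mathcal E}\le C_1\left[\delta+D/\Omega+(1+Z_1)\Omega^2D^2\right],
\]
where $C_1\ge1$ is independent of $D$ and is large enough that $\|\eta(0)\|_{\mathcal E}\le C_1\delta$.

Set $D=4C_1\delta$. Choose $K$ large enough that $\Omega\ge4C_1$, and $c_0$ small enough that $32C_1^2c_0\le1$. If $Z_1\le c_0/(\Omega^2\delta)$, then $Z_1\le e^{\Omega/2}$ and $(1+Z_1)\Omega^2\delta\le2c_0$. Each of the three terms is then at most $D/4$. Hence $\|\eta\|_{\mathcal E}$ cannot reach $D$ on this interval. The solution stays bounded in $H^1$, so it continues through the interval and obeys (\ref{stab}). $\square$

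\section{The three-dimensional case}

The 3D model of Ref.~\cite{BMS} is
\begin{equation}
iu_z-\tfrac12u_{tt}-\tfrac12(h_x+h_y)u-|u|^2u=0,\label{nls3}
\end{equation}
where $h_x$ and $h_y$ are copies of $h$ acting on $x$ and $y$.

\medskip\noindent\textbf{Theorem 4.} \textit{Theorems 1--3 hold for Eq.~(\ref{nls3}). In Theorem 1(a), the relevant spectrum is that of $h_x+h_y$. In Theorems 2 and 3, $X=\sqrt{\omega_0}(x,y)$, the operator $A$ is the sum of the two 1D operators, $\phi_0=\pi^{-1/2}e^{-|X|^2/2}$, and $k=2\varepsilon-\omega_0a-\alpha^2/2$.}

\smallskip\noindent\textit{Proof.} Lemma 3 used the transverse inequality $\|U\|_{L^6}^3\le C\|U\|\,\|U\|_{H^1}^2$, which holds in the plane. In all variables together, it used the embeddings $H^1\subset L^6$ and $H^2\subset C_0$, and the algebra property of $H^j$ for $j\ge2$. These hold in $\mathbb R^3$, so the lemma is unchanged. No weight in $y$ is needed.

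In the definition of $[U]_w$, replace $L^2_\omega$ by $L^2_\omega H^1_y$. Equip $H^1_y$ with the norm $\|(h_y+2|\varepsilon|+1)^{1/2}\cdot\|$. This space is an algebra, so the convolution estimate following (\ref{subadd}) remains valid. The three derivatives in Lemma 3 ensure that $(1,\kappa)$ is attained.

By the spectral theorem, $h_y$ is unitarily equivalent to multiplication by a real function $E_y$ on a measure space. On each fiber, the stationary equation takes the 2D linear form $LU=F$, with $E_0$ replaced by $E_0-E_y$. By Fubini's theorem, the hypotheses of Lemma 4 hold on almost every fiber. Neither admissibility nor the constant in (\ref{ode}) depends on $E_y$. We may therefore integrate (\ref{ode}) over the fibers as well as over $\omega$, which gives $[U]_{w-\sigma}\le C\sigma^{-1}[F]_w$ as before. The same iteration leads to (\ref{uc}), with the norm and the supremum in $n_1$ taken over $(t,y)$. Hence $U=0$.

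For Theorems 2 and 3, the first band of $A$ now tends to $1$, and its width is doubled. The rest of the spectrum lies above $2-o(1)$, so (\ref{bands}) holds. The ground state of the 2D oscillator is simple, which gives (\ref{onesite}). In the plane, $\mathcal H^2$ is still an algebra of multipliers in $\mathcal H^{\pm1}$, because $H^2\subset L^\infty$ and $H^1\subset L^4$.

In the proof of (\ref{nonlin}), the kernel of $e^{iZ'A}$ is a product of two 1D kernels. The Strichartz space $L^4_{Z'}W^{1,4}$ is replaced by $L^{8/3}_{Z'}W^{1,4}$, which still embeds in $L^2_{Z'}L^\infty$ on bounded intervals. The other nonlinear bounds used only $H^1\subset L^6$. All remaining steps involve only the variable $T$ and the spectral bounds (\ref{bands}). $\square$

\medskip
Since $U$ may be complex, the nonexistence statement includes vortex bullets of any charge. The 3D quasi-solitons have the leading-order profile $|u|\approx\sqrt2\,\alpha\sech(\alpha t)\,e^{-\sqrt\varepsilon(x^2+y^2)}$, with the norm $N\approx2\pi\alpha/\sqrt\varepsilon$.

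\section{Conclusion}

We have shown that the 2D and 3D semi-gap models have no exponentially localized stationary solutions, and no finite-energy ones in any gap of the lattice. This holds for all amplitudes and lattice strengths, including those simulated in Ref.~\cite{BMS}. Radiation therefore cannot be canceled by tuning the parameters. In deep lattices there are nevertheless finite-energy quasi-solitons. They are stable against general perturbations of size $\delta$ over distances proportional to $1/\delta$, up to the exponentially long distance (\ref{life}).

Some questions are not settled by these results. Theorem 1 leaves open solutions that decay more slowly than exponentially and have $-2k$ in the spectrum of the lattice. The constant $K$ has not been evaluated, so Theorems 2 and 3 are not asserted for the value $\varepsilon=2$ used in the simulations. Finally, (\ref{life}) is a lower bound on the lifetime, and the constant in its exponent is not claimed to be optimal.

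\end{document}
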